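\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\Si}{\Sigma}\newcommand{\Om}{\Omega}\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}\newcommand{\pa}{\partial}\newcommand{\ud}{\,\mathrm{d}}
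\newcommand{\Fr}{_{\mathrm{F}}}\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\Algo}{\widehat{\cC}}
\newcommand{\RB}{R^{\mathrm{Bayes}}}\newcommand{\Req}{R^{\mathrm{eq}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Th]{Definition}
\newtheorem{rmk}[Th]{Remark}
\allowdisplaybreaks

\title{Optimal cleaning for singular vectors of cross-covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the estimation of $\E XY'$ from $T$ observations of a Gaussian pair $(X,Y)\in\R^n\times\R^p$, where $n$ and $p$ may be as large as $T$. We show that cleaning the empirical singular values, even with an oracle, can be suboptimal at leading order, and we give a polynomial-time algorithm that cleans the singular vectors as well. Without knowing the prior, it asymptotically attains the smallest Frobenius risk among \emph{all} estimators. This holds for every $O(n)\times O(p)$-invariant prior under which the precision matrix is uniformly log-concave, and for every invariant prior when the signal is below a fixed fraction of the noise level. No estimator can do the same for all invariant priors. The main step is that, in both cases, Bayes estimators are close to polynomials whose degree does not depend on the dimension.
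\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $(X(t),Y(t))_{t=1,\ldots,T}$ be independent observations of a centered Gaussian pair $(X,Y)\in\R^n\times\R^p$. The empirical estimator
\[
\bC_{XY}:=\frac1T\sum_{t=1}^TX(t)Y(t)'
\]
of the cross-covariance matrix $\cC:=\E XY'$ has a squared Frobenius error of order $np/T$. When $n$, $p$ and $T$ are comparable, this error is as large as $\cC$ itself, and the estimator has to be cleaned.

For covariance matrices, symmetry dictates the form of the cleaning. A function of the sample covariance matrix that commutes with all rotations has the same eigenvectors as this matrix. Only the eigenvalues remain to be chosen, and the right choice is given by the formula of Ledoit and P\'ech\'e \cite{LP} (see also \cite{LW,BunBP,DLY}). Benaych-Georges, Bouchaud and Potters \cite{BBP} found the corresponding formula for cross-covariance matrices. Their algorithm approximates the best \emph{rotationally invariant estimator} (RIE), that is, the best estimator having the singular vectors of $\bC_{XY}$.

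Here, however, symmetry does not justify keeping the singular vectors. The natural group is $O(n)\times O(p)$, and the empirical covariance matrices $\bC_{XX}$ and $\bC_{YY}$ are observed too. A product such as $\bC_{XX}\bC_{XY}\bC_{YY}^2$ respects the symmetry as well as $\bC_{XY}$ does. The authors of \cite{BBP} point out, in the last remark of their Section 3, that their estimator may be suboptimal and that the singular vectors may need cleaning too. Later cleaning methods still keep these vectors \cite{MBM}. For signals of finite rank, the singular vectors of $\bC_{XY}$ are known to miss signals that other methods detect \cite{MZ,SRN,Li}. When the rank is proportional to the dimension, the posterior law is a model of several noncommuting matrices. We know of no earlier estimator that is proved to be optimal in this setting, apart from the case of full $O(n+p)$-invariance and from priors with an explicit posterior mean.

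Two lines of work are close to ours. The first one replaces Bayes estimators by polynomials of low degree \cite{SW}. Semerjian \cite{Sem} combined this idea with invariant theory in the denoising of one symmetric matrix. He recovered the RIE by letting the dimension, and then the degree, tend to infinity (see \cite{BDP} for polynomial shrinkage of covariance matrices). To obtain optimality among all estimators, these two limits have to be exchanged, and in some models they cannot be \cite{MW}. The second line comes from free probability. Jekel \cite{Jek} proved that conditional expectations in multi-matrix models are close to trace polynomials when the joint potential is uniformly convex, semi-concave, and has a gradient that is itself close to trace polynomials. In our problem the joint law of the parameter and the sample is not log-concave in general, and we assume no algebraic form for the prior.

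\subsection{Contents of the paper}

\subsubsection{Purpose}
Our aim is to minimize
\begin{equation}\label{eq:purpose}
\E\|\text{Estimator}-\cC\|\Fr^2
\end{equation}
over all functions of the sample, when the covariance matrix of $(X,Y)$ is drawn from an \emph{unknown} $O(n)\times O(p)$-invariant prior. The benchmark is therefore the posterior mean of a statistician who knows the prior and has unlimited computing power. In the proportional regime, \eqref{eq:purpose} is typically of order $n$, and we ask, as in \cite{BBP}, for an excess error $o(n)$.

\subsubsection{Main contributions}
\begin{itemize}
\item We give one polynomial-time algorithm, with no parameter to tune, which asymptotically solves this problem for every uniformly log-concave invariant prior, at every signal strength (Theorem \ref{th:opt1}). When the signal is below a fixed fraction of the noise level, it does so for every invariant prior (Theorem \ref{th:opt2}).
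\item The core of the paper is Theorem \ref{th:poly}. Under either hypothesis, polynomials of degree $K$ in the sample covariance matrix reach the Bayes risk up to a factor $1+O(e^{-c\sqrt K})$, uniformly in the dimension and in the quantity to be estimated.
\item For every covariance matrix, the algorithm asymptotically matches each equivariant polynomial estimator of degree at most $\log_2n$ (Proposition \ref{prop:oracle}).
\item We answer the question of \cite{BBP}. If $X$ has identity covariance and the singular values of $\cC$ are not asymptotically all equal, then every RIE, including the oracle one, can be improved by an amount of order $n$ (Proposition \ref{prop:rie}).
\item Some hypothesis on the prior is necessary: no estimator solves the problem for all invariant priors (Proposition \ref{prop:imposs}).
\end{itemize}

\subsection{Notations}
We write $M'$ for the transpose of a matrix $M$, $\|M\|\Fr$ and $\|M\|\op$ for its Frobenius and operator norms, and $[M,N]:=MN-NM$. Matrix spaces carry the Frobenius scalar product. The symbol $\E_\Si$ denotes expectation over the sample for a fixed covariance matrix $\Si$, and $\E$ also integrates over the prior when there is one. The positive constants $c,C$ are universal unless stated otherwise.

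\section{Main results and algorithm}

\subsection{Model}
Let $n\le p$ and $m:=n+p$. The sample $\bZ=[Z(1)\cdots Z(T)]\in\R^{m\times T}$ consists of independent copies of
\[
Z=\begin{pmatrix}X\\Y\end{pmatrix}\sim\cN(0,\Si),\qquad
\Si=\begin{pmatrix}\cA&\cC\\\cC'&\cB\end{pmatrix},
\]
and we set
\[
\bS:=\frac1T\bZ\bZ'=\begin{pmatrix}\bC_{XX}&\bC_{XY}\\\bC_{YX}&\bC_{YY}\end{pmatrix}.
\]
An \emph{estimator} is any measurable function $F$ of $\bZ$ with values in $\R^{n\times p}$. For a prior $\pi$ on $\Si$, define
\[
R(F,\Si):=\E_\Si\|F-\cC\|\Fr^2,\quad R(F,\pi):=\int R(F,\Si)\ud\pi,\quad \RB(\pi):=\inf_FR(F,\pi).
\]
We identify $(U,V)\in O(n)\times O(p)$ with $O=\operatorname{diag}(U,V)$. A prior is \emph{invariant} if it is preserved by all the maps $\Si\mapsto O\Si O'$. An estimator is \emph{equivariant} if $F(O\bZ)=UF(\bZ)V'$ for all such $O$. We set
\[
\Req(\Si):=\inf\{R(F,\Si):F\text{ equivariant}\}.
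\]
The estimator in this infimum may be tailored to $\Si$, so $\Req(\Si)$ is the risk of an oracle who knows $\Si$ up to rotations of $X$ and of $Y$. Finally, $\pi_\Si$ is the law of $O\Si O'$ for $O$ Haar-distributed on $SO(n)\times SO(p)$.

\begin{defi}\label{def:classes}
Let $\nu>0$. A prior is \emph{$\nu$-log-concave} if the precision matrix $\Om:=\Si^{-1}$ has a density proportional to
\begin{equation}\label{eq:prior}
(\det\Om)^{\nu/2}e^{-W(\Om)}
\end{equation}
on the positive definite cone, where $W$ is convex with values in $\R\cup\{+\infty\}$.

A covariance matrix $\Si$ is \emph{weak} if
\begin{equation}\label{eq:weak}
\|\Si-I_m\|\op\le c_0\,\frac{n}{\sqrt{mT}+m},
\end{equation}
where $c_0\in(0,1)$ is a universal constant, fixed in the proof of Lemma \ref{lem:poincare}.
\end{defi}

The parameter $\nu$ counts the observations that the prior is worth: after $T$ observations, a $\nu$-log-concave prior gives a $(\nu+T)$-log-concave posterior. The class contains the Wishart laws with $\nu+m+1$ degrees of freedom. It is stable under conditioning on convex sets and under adding convex penalties to $W$, such as arbitrary norms of the three blocks of $\Om$. It also contains each prior supported in $\{\|\Si\|\op\le\mathfrak M\}$ whose negative log-density in $\Om$ has Hessian at least $\nu\mathfrak M^2/2$.

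When $n\asymp p\lesssim T$, the right-hand side of \eqref{eq:weak} is a fixed fraction of the noise level $\|\bS-\Si\|\op\asymp\sqrt{m/T}$. In particular, it is of order one in the proportional regime.

\begin{rmk}[An explicit example]
Take $W=\frac T2(\lambda\Tr\Om+\mu\Tr\Om_{XY}\Om_{YY}^{-1}\Om_{YX})$ with $\lambda,\mu>0$. Under the posterior law, $\cA$ is inverse Wishart and independent of $\cA^{-1}\cC$, whose mean is a ridge estimator. This gives
\[
\E[\cC\,|\,\bZ]=\frac T{T+\nu}(\bC_{XX}+\lambda)(\bC_{XX}+\lambda+\mu)^{-1}\bC_{XY},
\]
which is not an RIE. For a general $W$, no such formula is available.
\end{rmk}

\subsection{Polynomial approximation of Bayes estimators}
Let $\cP_K$ be the space of functions of $\bZ$ that are polynomials of degree at most $K$ in the entries of $\bS$. Set
\[
\delta(K,r):=\frac{5K}{r^2}\,e^{-\sqrt{rK}/8}.
\]

\begin{Th}[Bayes estimators have low degree]\label{th:poly}
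Let $T,K\ge1$, and suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\pi$ is $\nu$-log-concave and $\nu\ge16K$;
\item[(B)] $\pi=\pi_{\Si_0}$ with $\Si_0$ weak, $n\ge16$ and $K\le m$; in this case set $\nu:=T+16m$.
\end{itemize}
Let $r:=\nu/(T+\nu)$. Then, for every real function $x$ of $\Si$ with $\E x^2<\infty$,
\begin{equation}\label{eq:poly}
\min_{P\in\cP_K}\E(x-P)^2\le\big(1+\delta(K,r)\big)\,\E\big(x-\E[x\,|\,\bZ]\big)^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:mmse}
\E\big(x-\E[x\,|\,\bZ]\big)^2\ge r\Var x.
\end{equation}
\end{Th}

Case (A) uses neither invariance nor the splitting of $Z$ into $X$ and $Y$.

\begin{rmk}[Idea of the proof]
For each fixed $\Si$, a function of the sample can be projected on $\cP_K$. The result depends on $\Si$, whereas we need a single polynomial. We remove this dependence with a Poincar\'e inequality for $\cP_K$-valued functions of $\Om$. The natural norm on $\cP_K$ varies with $\Om$, so the relevant tool is the Bochner formula for matrix weights, due to Cordero-Erausquin \cite{CE} and based on Raufi's notion of log-concavity \cite{Rau}. As for the subbundles of $L^2$ studied by Berndtsson \cite{Ber}, restricting to a subspace lowers the curvature. Here the curvature is $T$ in degrees below $K$, but it can be about $-KT$ in degree $K$. The main idea is to reweight the degrees so that this negative curvature is spread over many of them, and the prior can then absorb it.
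\end{rmk}

\subsection{Algorithmic consequences}\label{sec:algo}
A \emph{word of length $j$} is one of the $2^{j-1}$ products
\[
\bC_{X\xi_1}\bC_{\xi_1\xi_2}\cdots\bC_{\xi_{j-1}Y}\in\R^{n\times p},\qquad \xi_1,\ldots,\xi_{j-1}\in\{X,Y\}.
\]
An equivariant polynomial estimator is a linear combination of words, with coefficients that depend on the data (Lemma \ref{lem:inv}). The algorithm learns these coefficients on a small part of the sample. Sample splitting is a known way to learn cleaned eigenvalues \cite{ADZ,Lam,LBP}, and we use it in the same manner. In this subsection, we assume that
\[
n\ge16,\qquad T\ge\max(\sqrt p,\,4\log_2n),
\]
and we set $K:=\lfloor\log_2n\rfloor$, $h:=\lceil T/\sqrt p\,\rceil$ and $T_1:=T-h$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\small
\textbf{Algorithm: cleaning of singular values and singular vectors}

\smallskip
\emph{Input:} $(X(t),Y(t))_{t=1,\ldots,T}$. \quad\emph{Output:} an estimator $\Algo$ of $\cC$.
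\begin{enumerate}
\item From the first $T_1$ observations, compute the four empirical blocks and the SVD $\sum_{k=1}^ns_k\bu_k\bv_k'$ of the upper-right one.
\item Let $\cV\subset\R^{n\times p}$ be the span of the words of length at most $K$ in these blocks and of the matrices $\bu_k\bv_k'$.
\item Return the orthogonal projection $\Algo$ of $\frac1h\sum_{t>T_1}X(t)Y(t)'$ onto $\cV$.
\end{enumerate}}}
\medskip

There are $2^K-1<n$ words, so $\dim\cV\le2n$ and the cost is $O(m^2T+nm^3)$ operations.

\begin{propo}\label{prop:oracle}
For every covariance matrix $\Si$,
\begin{equation}\label{eq:oracle1}
R(\Algo,\Si)\le\E_\Si\dist(\cC,\cV)^2+4\|\Si\|\op^2\,\frac{n\sqrt p}{T}.
\end{equation}
For every equivariant estimator $F$ with entries in $\cP_K$, computed from all $T$ observations,
\begin{equation}\label{eq:oracle2}
\E_\Si\dist(\cC,\cV)^2\le e^{4K/\sqrt p}\,R(F,\Si).
\end{equation}
\end{propo}

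The last term of \eqref{eq:oracle1} is smaller than the natural scale $np/T$ by a factor of order $\sqrt p$. Together with Theorem \ref{th:poly}, this gives our two main results.

\begin{Th}[Optimality among all estimators I]\label{th:opt1}
For every invariant $\nu$-log-concave prior $\pi$ with $\nu\ge16K$,
\[
R(\Algo,\pi)\le e^{4K/\sqrt p}\Big(1+\delta\Big(K,\frac\nu{T+\nu}\Big)\Big)\RB(\pi)+4\,\E\|\Si\|\op^2\,\frac{n\sqrt p}T.
\]
In particular, if $p/T$, $T/\nu$ and $\E\|\Si\|\op^2$ are at most $\mathfrak M$, then
\[
\frac1n\big(R(\Algo,\pi)-\RB(\pi)\big)\le Ce^{-c\sqrt{\log n}},
\]
where $c$ and $C$ depend only on $\mathfrak M$.
\end{Th}

\begin{Th}[Optimality among all estimators II]\label{th:opt2}
For every weak $\Si$,
\[
R(\Algo,\Si)\le e^{4K/\sqrt p}\big(1+\delta(K,1/2)\big)\Req(\Si)+9\,\frac{n\sqrt p}T.
\]
The same inequality holds between $R(\Algo,\pi)$ and $\RB(\pi)$ for every invariant prior $\pi$ supported on weak matrices.
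\end{Th}

Since $R(\Algo,\pi)$ is linear in $\pi$ and $\RB(\pi)$ is concave, Theorem \ref{th:opt1} extends to arbitrary mixtures of invariant $\nu$-log-concave priors.

\begin{rmk}[What is not proved]
The rate $e^{-c\sqrt{\log n}}$ is slow, so these theorems are asymptotic in nature, and we report no simulations. They do not cover a strong signal with Haar-distributed singular vectors and arbitrary prescribed singular values. For such models we prove Propositions \ref{prop:oracle} and \ref{prop:rie}, but we do not know whether $\Algo$ reaches the Bayes risk.
\end{rmk}

\subsection{Cleaned vs empirical singular vectors}
Here $\sum_ks_k\bu_k\bv_k'$ denotes the SVD of $\bC_{XY}$. Set
\[
\bR:=[\bC_{XY}\bC_{YX},\bC_{XX}]\,\bC_{XY},\qquad
\mathfrak v:=\frac1n\Tr(\cC\cC')^2-\Big(\frac1n\Tr\cC\cC'\Big)^2.
\]
The commutator is antisymmetric, so $\bR$ is the effect on $\bC_{XY}$ of an infinitesimal rotation of its left singular vectors. The number $\mathfrak v$ is the variance of the squared singular values of $\cC$.

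\begin{propo}\label{prop:rie}
Suppose that $\cA=I_n$ and that $\|\Si\|\op$, $p/T$ and $T/n$ are at most $\mathfrak M$. There are $c,n_0>0$, depending only on $\mathfrak M$, and a deterministic number $\tau$ such that, if $n\ge n_0$,
\[
R(F+\tau\bR,\Si)\le R(F,\Si)-c\,\mathfrak v^2n
\]
for every $F=\sum_kd_k\bu_k\bv_k'$. The $d_k$ may depend arbitrarily on the sample and on $\Si$.
\end{propo}

This applies to Models (2) to (5) of \cite{BBP}. It also applies when $\cA=I_n$, $\cB=I_p$ and $\cC$ has Haar-distributed singular vectors, although this prior has the larger $O(n)^2\times O(p)^2$ symmetry considered there.

Since $\bR$ is a difference of two words of length $4$, \eqref{eq:oracle1} shows that, in this setting, $\Algo$ improves by $c\mathfrak v^2n-O(\sqrt n)$ on the oracle RIE of the first $T_1$ observations. If $\Si$ is also weak, Theorem \ref{th:opt2} shows that it improves by $c\mathfrak v^2n-o(n)$ on every equivariant RIE of the full sample.

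\subsection{No estimator is optimal for all invariant priors}

\begin{propo}\label{prop:imposs}
Let $n=p=T$ be large enough. For every estimator $F$, there is an invariant prior $\pi$ supported in $\{\|\Si\|\op\le50\}$ such that $\RB(\pi)\le C$ and $R(F,\pi)\ge cn$.
\end{propo}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:poly}}

\subsubsection{Orthogonal polynomials and the score}
We regard all objects as functions of $\Om=\Si^{-1}$, and write $\pa_E$ for the derivative in the direction of a symmetric matrix $E$. Let $\ip fg:=\E_\Si fg$, with norm $\|\cdot\|$. Let $\Pi_{\le l}$ be the orthogonal projection onto $\cP_l$, let $\Pi_l:=\Pi_{\le l}-\Pi_{\le l-1}$ with $\Pi_{\le-1}:=0$, and let $\cH_l$ be the range of $\Pi_l$. The spaces $\cP_l$ do not depend on $\Om$, but the spaces $\cH_l$ do.

The derivative of the log-likelihood in the direction $E$ is
\[
s_E:=-\frac T2\Tr E(\bS-\Si).
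\]
It satisfies
\begin{equation}\label{eq:fisher}
\pa_{D}s_E=-T\,\cI(D,E),\qquad\text{where }\ \cI(D,E):=\frac12\Tr\Si D\Si E.
\end{equation}
Multiplication by $s_E$ is symmetric and maps $\cP_l$ into $\cP_{l+1}$. It therefore maps $\cH_l$ into $\cH_{l-1}\oplus\cH_l\oplus\cH_{l+1}$. We denote its lowering and raising parts by
\[
a_E:=\sum_{l\ge1}\Pi_{l-1}s_E\Pi_l,\qquad a_E^*:=\sum_{l\ge0}\Pi_{l+1}s_E\Pi_l.
\]
Indices $i,j$ refer to a basis $(E_i)$ of the symmetric matrices which is $\cI$-orthonormal at the point under consideration. This basis is held fixed when we differentiate. We write $\pa_i,s_i,a_i$ for $\pa_{E_i},s_{E_i},a_{E_i}$.

\begin{lem}\label{lem:deriv}
Let $g$ be a measurable function of $\bZ$ with polynomial growth. Then $\Om\mapsto\Pi_lg$ is smooth, and
\[
\pa_E\Pi_lg=a_E\Pi_{l+1}g-a_E\Pi_lg.
\]
\end{lem}

\begin{proof}
Smoothness follows from the normal equations in a fixed basis of $\cP_l$. Fix $f\in\cP_l$ and differentiate $\ip{g-\Pi_{\le l}g}f=0$. Since $s_Ef\in\cP_{l+1}$, we get
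\[
\ip{\pa_E\Pi_{\le l}g}f=\ip{g-\Pi_{\le l}g}{s_Ef}=\ip{\Pi_{l+1}g}{s_Ef}=\ip{a_E\Pi_{l+1}g}f.
\]
Thus $\pa_E\Pi_{\le l}g=a_E\Pi_{l+1}g$. Subtract the same identity for $l-1$.
\end{proof}

The next lemma is the reason why the dimension does not appear in Theorem \ref{th:poly}.

\begin{lem}\label{lem:ladder}
For $f\in\cH_l$ and any family $(w_i)$ in $\cH_l$,
\begin{align}
\sum_i\|a_if\|^2&\le l(T+2l-2)\|f\|^2,\label{eq:lower}\\
\Big\|\sum_ia_i^*w_i\Big\|^2&\le(T+4l)\sum_i\|w_i\|^2+\sum_{i,j}\ip{a_jw_i}{a_iw_j}.\label{eq:raise}
\end{align}
\end{lem}

\begin{proof}
Replacing $\bZ$ by $\Si^{-1/2}\bZ$ and $E$ by $\Si^{1/2}E\Si^{1/2}$, we may assume that $\Si=I_m$. Then $(E_i/\sqrt2)$ is orthonormal for the Frobenius product. In this proof, $x,y,z$ range over $\{1,\ldots,m\}$ and $s,t$ over $\{1,\ldots,T\}$.

Let $\alpha_{xt}:=\pa/\pa Z_x(t)$. Its adjoint is $\alpha_{xt}^*=Z_x(t)-\alpha_{xt}$, and $[\alpha_{xs},\alpha^*_{yt}]=\delta_{xy}\delta_{st}$. By Section \ref{sec:inv}, $\cP_l$ is the space of polynomials of degree at most $2l$ in $\bZ$ that are invariant under right multiplication by $O(T)$. The Wiener chaos decomposition commutes with this action, and invariant functions are even. Hence $\cH_l$ consists of the invariant elements of the chaos of order $2l$. In particular,
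\begin{equation}\label{eq:number}
\sum_{x,t}\|\alpha_{xt}f\|^2=2l\|f\|^2,\qquad\sum_{x,y,s,t}\|\alpha_{xs}\alpha_{yt}f\|^2=2l(2l-1)\|f\|^2.
\end{equation}
Writing $Z_x(t)=\alpha_{xt}+\alpha^*_{xt}$ in $s_E$, we find
\[
a_E=-\frac12\sum_{x,y}E_{xy}\Delta_{xy},\qquad\text{where }\ \Delta_{xy}:=\sum_t\alpha_{xt}\alpha_{yt}.
\]
It follows that $\sum_i\|a_if\|^2=\frac12\sum_{x,y}\|\Delta_{xy}f\|^2$.

Let $L_{st}:=\sum_x\alpha^*_{xs}\alpha_{xt}$. The operator $L_{st}-L_{ts}$ generates a rotation in $O(T)$, so $L_{st}f=L_{ts}f$. The commutation relations give
\begin{align*}
\sum_{s,t}\ip{L_{st}f}{L_{ts}f}&=2l\|f\|^2+\sum_{x,y}\|\Delta_{xy}f\|^2,\\
\sum_{s,t}\ip{L_{st}f}{L_{st}f}&=2lT\|f\|^2+\sum_{x,y,s,t}\ip{\alpha_{ys}\alpha_{xt}f}{\alpha_{xs}\alpha_{yt}f}.
\end{align*}
The left-hand sides are equal. By Cauchy--Schwarz and \eqref{eq:number}, the last sum is at most $2l(2l-1)\|f\|^2$. This proves \eqref{eq:lower}.

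For \eqref{eq:raise}, write the left-hand side as $\sum_{i,j}\ip{a_ja_i^*w_i}{w_j}$ and use
\[
a_ja_i^*=a_i^*a_j+T\delta_{ij}+\sum_{x,y,t}(E_iE_j)_{xy}\,\alpha^*_{xt}\alpha_{yt}.
\]
Set $G_{xy}:=\sum_i(E_i)_{xy}w_i\in\cH_l$, so that $\sum_{x,y}\|G_{xy}\|^2=2\sum_i\|w_i\|^2$. By Cauchy--Schwarz and \eqref{eq:number} again, the last term contributes
\[
\sum_{x,y,z,t}\ip{\alpha_{yt}G_{xz}}{\alpha_{xt}G_{zy}}\le2l\sum_{x,y}\|G_{xy}\|^2=4l\sum_i\|w_i\|^2.\qedhere
\]
\end{proof}

\subsubsection{A weighted scalar product and its curvature}
Until \eqref{eq:master}, we also allow $K=0$. Fix numbers
\[
1\ge\om_0\ge\cdots\ge\om_{K-1}>\om_K=0,
\]
and set $\om_{-1}:=\om_0$, $\chi_0:=1$ and $\chi_{l+1}:=\om_l\chi_l$. On $\cP_K$, define the scalar product
\[
\ip fg_\chi:=\sum_{l=0}^K\chi_l^{-1}\ip{\Pi_lf}{\Pi_lg},
\]
which depends smoothly on $\Om$. Define the endomorphism $\Gamma_E$ of $\cP_K$ by $\pa_E\ip fg_\chi=\ip{\Gamma_Ef}g_\chi$ for fixed $f,g\in\cP_K$. For a tensor $w=\sum_iE_i\otimes w_i$ with $w_i\in\cP_K$, the \emph{curvature} is
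\[
\cK(w):=-\sum_{i,j}\ip{(\pa_j\Gamma_i)w_i}{w_j}_\chi.
\]
This expression has the same value for every decomposition of $w$ into elementary tensors.

\begin{lem}\label{lem:curv}
For $f,g\in\cP_K$,
\begin{equation}\label{eq:Gamma}
\ip{\Gamma_Ef}g_\chi=\sum_{\substack{0\le k,l\le K\\|k-l|\le1}}\chi_{\min(k,l)}^{-1}\ip{s_E\Pi_kf}{\Pi_lg}.
\end{equation}
Moreover, $\cK(w)\ge\sum_{l=0}^K\kappa_l\sum_i\|\Pi_lw_i\|_\chi^2$, where
\[
\kappa_l:=T\om_l-4l(1-\om_l)-l(T+2l)(\om_{l-1}-\om_l).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:deriv},
\[
\pa_E\ip{\Pi_lf}{\Pi_lg}=\ip{s_E\Pi_lf}{\Pi_lg}+\ip{s_E\Pi_{l+1}f}{\Pi_lg}+\ip{s_E\Pi_lf}{\Pi_{l+1}g},
\]
which gives \eqref{eq:Gamma}. In other words, $\Gamma_E$ is multiplication by $s_E$, except that its raising part on $\cH_l$ is multiplied by $\om_l$:
\[
\Gamma_E=s_E-\sum_{l=0}^K(1-\om_l)\,\Pi_{l+1}s_E\Pi_l\qquad\text{on }\cP_K.
\]
By \eqref{eq:fisher}, $\pa_js_i=-T\delta_{ij}$ is a scalar, so $\Pi_{l+1}(\pa_js_i)\Pi_l=0$. Lemma \ref{lem:deriv} then yields
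\begin{align*}
\pa_j(\Pi_{l+1}s_i\Pi_l)&=(a_j\Pi_{l+2}-a_j\Pi_{l+1})s_i\Pi_l+\Pi_{l+1}s_i(a_j\Pi_{l+1}-a_j\Pi_l)\\
&=-a_ja_i^*\Pi_l+a_i^*a_j\Pi_{l+1}.
\end{align*}
Hence $-\pa_j\Gamma_i$ preserves each $\cH_l$ with $l\le K$, and acts on it as
\[
T\delta_{ij}-(1-\om_l)a_ja_i^*+(1-\om_{l-1})a_i^*a_j.
\]
We may thus assume that all the $w_i$ lie in the same $\cH_l$. Set $\sigma:=\sum_{i,j}\ip{a_jw_i}{a_iw_j}$. By \eqref{eq:raise},
\begin{align*}
\chi_l\,\cK(w)&=T\sum_i\|w_i\|^2-(1-\om_l)\Big\|\sum_ia_i^*w_i\Big\|^2+(1-\om_{l-1})\sigma\\
&\ge\big(T\om_l-4l(1-\om_l)\big)\sum_i\|w_i\|^2-(\om_{l-1}-\om_l)\sigma.
\end{align*}
Finally, $\om_{l-1}\ge\om_l$, and $\sigma\le\sum_{i,j}\|a_jw_i\|^2\le l(T+2l)\sum_i\|w_i\|^2$ by \eqref{eq:lower}.
\end{proof}

\subsubsection{A Poincar\'e inequality for polynomial-valued functions}
Call a $\nu$-log-concave prior \emph{regular} if the support of $\Om$ is a compact convex subset of the open cone, with smooth boundary, on which $W$ is smooth.

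\begin{lem}\label{lem:poincare}
Assume (A) with $\pi$ regular, or (B). Suppose that $\theta_l:=\nu+\kappa_l>0$ for $0\le l\le K$. Let $u$ be a smooth map from the positive definite cone to $\cP_K$ such that $\int\ip uf_\chi\ud\pi=0$ for all $f\in\cP_K$. Then
\[
\int\|u\|_\chi^2\ud\pi\le\sum_{l=0}^K\frac1{\theta_l}\int\sum_i\|\Pi_l\pa_iu\|_\chi^2\ud\pi.
\]
\end{lem}

\begin{proof}
Let $J:=\int\|u\|_\chi^2\ud\pi$. It suffices to find a field of tensors $w$ such that
\begin{equation}\label{eq:goal}
J=\int\sum_i\ip{\pa_iu}{w_i}_\chi\ud\pi\ge\int\Big(\cK(w)+\nu\sum_i\|w_i\|_\chi^2\Big)\ud\pi.
\end{equation}
Indeed, by Lemma \ref{lem:curv}, the inequality in \eqref{eq:goal} gives $\sum_l\theta_l\int\sum_i\|\Pi_lw_i\|_\chi^2\ud\pi\le J$. The result then follows by applying Cauchy--Schwarz to the equality in \eqref{eq:goal}.

\emph{Case (A).} Apply Proposition \ref{prop:bochner} on the support of $\Om$, with the potential $\Phi=W-\frac\nu2\log\det\Om$ (up to a constant), and take $w=\nabla v$. Since $\nabla^2\Phi\ge\nu\cI$, we obtain \eqref{eq:goal}.

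\emph{Case (B).} Apply Proposition \ref{prop:bochner} on $SO(n)\times SO(p)$, with the Frobenius metric and the Haar measure, after composing all objects with $\Om(O):=O\Si_0^{-1}O'$. The integrals in \eqref{eq:goal} are then taken over the group. Its Ricci curvature is at least $(n-2)/4\ge n/5$ \cite[App. F]{AGZ}.

Let $\mu,\rho$ index an orthonormal frame, and set $w:=\sum_\mu\pa_\mu\Om\otimes v_\mu$. The chain rule gives the equality in \eqref{eq:goal}, and also
\begin{equation}\label{eq:caseB}
J\ge\int\Big(\cK(w)+\frac n5\sum_\mu\|v_\mu\|_\chi^2-\sum_{\mu,\rho}\ip{\Gamma_{\nabla^2_{\mu\rho}\Om}\,v_\mu}{v_\rho}_\chi\Big)\ud\pi.
\end{equation}
Let $\eps\le1/2$ be the right-hand side of \eqref{eq:weak}. On the orbit, $\|\Si\|\op\le3/2$ and $\|\Om-I_m\|\op\le2\eps$. Along the geodesic $t\mapsto e^{tH}O$, the first two derivatives of $\Om$ are $[H,\Om]$ and $[H,[H,\Om]]$. We have $\|[H,\Om]\|\Fr\le4\eps\|H\|\Fr$, so $\cI([H,\Om],[H,\Om])\le18\eps^2\|H\|\Fr^2$. Since $\nu\le16(T+m)$ and $\eps^2\le c_0^2n/(2(T+m))$, it follows that
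\begin{equation}\label{eq:B1}
\nu\sum_i\|w_i\|_\chi^2\le144\,c_0^2\,n\sum_\mu\|v_\mu\|_\chi^2.
\end{equation}
Next,
\[
|s_{[H,[H,\Om]]}|=\frac T2\big|\Tr\big([H,\Om][H,\bS-\Si]\big)\big|\le4T\eps\|\bS-\Si\|\op\|H\|\Fr^2.
\]
So the random symmetric matrix $\mathbf M:=(s_{\nabla^2_{\mu\rho}\Om})_{\mu,\rho}$ satisfies $\|\mathbf M\|\op\le4T\eps\|\bS-\Si\|\op$. Let $f=(f_\mu)$ have entries in $\cP_K\subset\cP_m$. H\"older's inequality, \eqref{eq:hyper} and \eqref{eq:opnorm} give, for fixed $\Si$,
\[
\big\||\mathbf Mf|\big\|_{L^2}\le\big\|\|\mathbf M\|\op\big\|_{L^{4m+2}}\big\||f|\big\|_{L^{2+1/m}}
\le C_1\eps(\sqrt{mT}+m)\big\||f|\big\|_{L^2}=C_1c_0n\big\||f|\big\|_{L^2},
\]
with $C_1$ universal. Since $(\chi_l)$ is nonincreasing, $\chi_{\min(k,l)}^{-1}\le(\chi_k\chi_l)^{-1/2}$. Thus \eqref{eq:Gamma} yields
\begin{equation}\label{eq:B2}
\Big|\sum_{\mu,\rho}\ip{\Gamma_{\nabla^2_{\mu\rho}\Om}\,v_\mu}{v_\rho}_\chi\Big|\le3C_1c_0\,n\sum_\mu\|v_\mu\|_\chi^2.
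\end{equation}
We fix $c_0$ so that $144c_0^2+3C_1c_0\le1/5$. Then \eqref{eq:caseB}, \eqref{eq:B1} and \eqref{eq:B2} give \eqref{eq:goal}.
\end{proof}

\subsubsection{Choice of the weights}
We still assume (A) with $\pi$ regular, or (B). Let $g$ be a function of $\bZ$ with polynomial growth such that $\E gf=0$ for all $f\in\cP_K$. Set
\[
\gamma_l:=\int\|\Pi_lg\|^2\ud\pi,\qquad\text{so that}\qquad\gamma_0=\E(\E_\Si g)^2\quad\text{and}\quad\sum_l\gamma_l\le\E g^2.
\]
Take $u:=\sum_{l\le K}\chi_l\Pi_lg$. For $f\in\cP_K$ we have $\ip uf_\chi=\ip gf$, whose integral vanishes. By Lemma \ref{lem:deriv},
\[
\pa_iu=\sum_{l=0}^K\chi_l(1-\om_l)\,a_i\Pi_{l+1}g.
\]
Moreover, $\int\|u\|_\chi^2\ud\pi=\gamma_0+\sum_{l\le K}\chi_l\om_l\gamma_{l+1}$. If all the $\theta_l$ are positive, Lemma \ref{lem:poincare} and \eqref{eq:lower} therefore give
\begin{equation}\label{eq:master}
\gamma_0\le\sum_{l=0}^K\chi_l\,b_l\,\gamma_{l+1},\qquad\text{where }\ b_l:=(1-\om_l)^2\,\frac{(l+1)(T+2l)}{\theta_l}-\om_l.
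\end{equation}

For $K=0$, we have $\om_0=0$ and $\theta_0=\nu$, so $\gamma_0\le(T/\nu)\gamma_1$. Hence
\begin{equation}\label{eq:K0}
\gamma_0\le(1-r)\,\E g^2\qquad(K=0).
\end{equation}
For $K\ge1$, we claim that
\begin{equation}\label{eq:claim}
\gamma_0\le r\,\delta(K,r)\,\E g^2.
\end{equation}
If $rK<2$, then $r\delta(K,r)>1$ and there is nothing to prove. Otherwise, set $\eta:=(2rK)^{-1/2}\le1/2$ and
\[
\om_l:=\min\Big\{1-\eta,\ \frac{r(K-l)}{4(l+1)}\Big\},\qquad0\le l\le K.
\]
The sequence $(l+1)\om_l$ has increments at least $-r/4$, which means that $l(\om_{l-1}-\om_l)\le\om_l+r/4$. Since $K\le\nu/16$ and $T+2l\le T+\nu=\nu/r$, we get
\[
\theta_l\ge\nu-4l+2l\om_l-\frac r4(T+2l)\ge\frac\nu2\qquad(0\le l\le K).
\]
So \eqref{eq:master} applies. There are two kinds of indices.

\emph{If $\om_l=1-\eta$,} then $\om_{l-1}=\om_l\ge1/2$, so $\theta_l\ge\nu+T/2-2l\ge(T+\nu)/2$. Also $l+1\le rK/2$. Hence $b_l\le\eta^2rK-1/2=0$.

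\emph{If $\om_l<1-\eta$,} then $r(K-l)<4(l+1)$, so $l\ge rK/5-1$ and
\[
\chi_l\le e^{-\eta l}\le e^{1/2}e^{-\sqrt{rK}/8}.
\]
Also $b_l\le2(K+1)/r\le3K/r$. Hence $\chi_lb_l\le(5K/r)e^{-\sqrt{rK}/8}=r\delta(K,r)$.

Inserting both bounds in \eqref{eq:master} proves \eqref{eq:claim}.

\subsubsection{Conclusion}
Suppose first that $x$ is bounded. Let $\bar x:=\E[x\,|\,\bZ]$, let $P$ be the projection of $\bar x$ onto $\cP_K$ for the joint law, and let $g:=\bar x-P$. Then
\[
\E g^2=\E g\bar x=\E g(x-\E x)\le\sqrt{\gamma_0\Var x}.
\]
With $K=0$, \eqref{eq:K0} gives $\Var\bar x\le(1-r)\Var x$, which is \eqref{eq:mmse}. With $K\ge1$, \eqref{eq:claim} and \eqref{eq:mmse} give
\[
\E g^2\le r\,\delta(K,r)\Var x\le\delta(K,r)\,\E(x-\bar x)^2.
\]
Since $\E(x-P)^2=\E(x-\bar x)^2+\E g^2$, this is \eqref{eq:poly}. Both inequalities extend to $x\in L^2$ by continuity.

It remains to remove the regularity assumption in case (A). We first check that $\cP_K\subset L^2$, for which $\E\|\Si\|\op^{2K}<\infty$ is enough. The density $\varrho$ in \eqref{eq:prior} is log-concave and integrable, so it decays exponentially. Fix $\Om_0$ with $W(\Om_0)<\infty$. By convexity of $W$, and since $\det(\Om+\Om_0)\ge\det\Om_0$, the function $e^{-W(\Om)}$ is at most a constant times $\varrho((\Om+\Om_0)/2)^2$. So it is bounded and decays exponentially too. The required moment is then finite, because $\|\Si\|\op\le\|\Om\|\op^{m-1}/\det\Om$ and $2K\le\nu/2$.

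Now exhaust the interior of $\{W<\infty\}$ by smooth compact convex sets, and mollify $W$ on each of them. This gives regular $\nu$-log-concave priors $\pi_k$ such that $\mathrm d\pi_k/\mathrm d\pi$ is uniformly bounded and tends to $1$ almost everywhere. Inequalities \eqref{eq:poly} and \eqref{eq:mmse} hold under $\pi_k$. They remain true if the posterior mean under $\pi_k$ is replaced by the one under $\pi$. We pass to the limit by dominated convergence. The minimum in \eqref{eq:poly} converges because the Gram matrix of a basis of $\cP_K$ has a positive definite limit. \qed

\subsection{Proof of Proposition \ref{prop:oracle}}
Condition on the first $T_1$ observations, and let $(M_j)$ be an orthonormal basis of $\cV$. The conditional risk of $\Algo$ is
\[
\dist(\cC,\cV)^2+\frac1h\sum_j\Var(X'M_jY).
\]
By Wick's formula, $\Var(X'MY)=\Tr M'\cA M\cB+\Tr M\cC'M\cC'\le2\|\Si\|\op^2\|M\|\Fr^2$. Since $\dim\cV\le2n$ and $h\ge T/\sqrt p$, we obtain \eqref{eq:oracle1}.

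To prove \eqref{eq:oracle2}, we transfer $F$ to the first $T_1$ observations. It is a symmetric polynomial in $Z(1),\ldots,Z(T)$ of degree at most $2K$, and each of its monomials involves at most $K$ observations. Grouping the monomials by the observations that they involve, we can write $F=F_T$, where
\[
F_N:=\binom NK^{-1}\sum_{t_1<\cdots<t_K\le N}\phi(Z(t_1),\ldots,Z(t_K))
\]
and $\phi$ is a symmetric, equivariant polynomial kernel of degree at most $2K$. By Hoeffding's decomposition \cite[Sec. 1.6]{Lee}, for $N\ge K$,
\[
R(F_N,\Si)=\|\E_\Si\phi-\cC\|\Fr^2+\sum_{j=1}^K\binom Kj^2\binom Nj^{-1}\zeta_j,
\]
where the $\zeta_j\ge0$ do not depend on $N$. Our assumptions give $h\le2T/\sqrt p$ and $T_1-K+1\ge T/2$. So, for $j\le K$,
\[
\binom Tj\binom{T_1}j^{-1}\le\Big(1+\frac h{T_1-K+1}\Big)^K\le e^{4K/\sqrt p},
\]
and $R(F_{T_1},\Si)\le e^{4K/\sqrt p}R(F,\Si)$.

Now average $F_{T_1}$ over right multiplications of $[Z(1)\cdots Z(T_1)]$ by $O(T_1)$. These preserve the law of the sample, so the risk does not increase, by Jensen's inequality. The average is an equivariant polynomial of degree at most $K$ in the sample covariance matrix of the first $T_1$ observations. By Lemma \ref{lem:inv}, it belongs to $\cV$. This proves \eqref{eq:oracle2}. \qed

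\subsection{Proofs of Theorems \ref{th:opt1} and \ref{th:opt2}}
Given a prior $\pi$, let $F$ minimize $R(\cdot,\pi)$ among the estimators with entries in $\cP_K$. It is unique, hence equivariant under every element of $O(n)\times O(p)$ that preserves $\pi$. Under (A) or (B), Theorem \ref{th:poly} applied to each entry of $\cC$ gives
\begin{equation}\label{eq:F}
R(F,\pi)\le(1+\delta(K,r))\,\RB(\pi).
\end{equation}
With Proposition \ref{prop:oracle}, this proves the first assertion of Theorem \ref{th:opt1}. The second one follows from $\RB(\pi)\le\E\|\cC\|\Fr^2\le\mathfrak Mn$.

For Theorem \ref{th:opt2}, take $\pi=\pi_\Si$. Then $r\ge1/2$, so $\delta(K,r)\le\delta(K,1/2)$. The minimizer $F$ is $SO(n)\times SO(p)$-equivariant. Since $2K+1<n$, it is equivariant by Lemma \ref{lem:inv}. Equivariant estimators have constant risk on the orbit of $\Si$. Therefore $R(F,\Si)=R(F,\pi_\Si)$ and $\RB(\pi_\Si)\le\Req(\Si)$. Proposition \ref{prop:oracle}, \eqref{eq:F} and $\|\Si\|\op\le3/2$ now give the first assertion, even with $\RB(\pi_\Si)$ in place of $\Req(\Si)$.

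An invariant prior $\pi$ is the mixture $\int\pi_\Si\ud\pi(\Si)$, so $\int\RB(\pi_\Si)\ud\pi(\Si)\le\RB(\pi)$. Integrating gives the second assertion. \qed

\subsection{Proof of Proposition \ref{prop:rie}}
By antisymmetry, $\bu_k'\bR\bv_k=s_k\bu_k'[\bC_{XY}\bC_{YX},\bC_{XX}]\bu_k=0$ for all $k$. So $\bR$ is orthogonal to $F$. With $\tau:=\E_\Si\Tr\cC'\bR/\E_\Si\|\bR\|\Fr^2$, we get
\begin{equation}\label{eq:gain}
R(F+\tau\bR,\Si)=R(F,\Si)-\frac{(\E_\Si\Tr\cC'\bR)^2}{\E_\Si\|\bR\|\Fr^2}.
\end{equation}
(If $\mathfrak v=0$, simply take $\tau=0$.) By \eqref{eq:opnorm}, $\E_\Si\|\bR\|\Fr^2\le4n\E_\Si\|\bS\|\op^8=O(n)$.

We now compute the numerator. Write $A:=\bC_{XX}$, $Q:=\cC\cC'$ and $\Lambda:=\cB-\cC'\cC$. Conditionally on the $X(t)$, we have $\bC_{XY}=A\cC+\Xi$, where $\Xi$ is centered Gaussian with $\E\Xi_{ia}\Xi_{jb}=A_{ij}\Lambda_{ab}/T$. For $M\in\{I_n,A\}$, Wick's formula shows that the conditional mean of $\bC_{XY}\bC_{YX}M\bC_{XY}$ is
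\[
AQAMA\cC+\frac1T\Big((\Tr\Lambda)AMA\cC+AMA\cC\Lambda+(\Tr MA)A\cC\Lambda\Big).
\]
The conditional mean of $\bR$ is therefore
\[
AQA^3\cC-A^2QA^2\cC+\frac1T\big((\Tr A^2)A-(\Tr A)A^2\big)\cC\Lambda.
\]
The matrix $(\Tr A^2)A-(\Tr A)A^2$ is traceless and its law is invariant under conjugation by $O(n)$, so it has mean zero. Let $\lambda_i$ be the eigenvalues of $A$ and let $\widetilde Q$ be the matrix $Q$ written in an eigenbasis of $A$. Then
\[
\E_\Si\Tr\cC'\bR=\E_\Si\sum_{i\ne j}(\lambda_i\lambda_j^3-\lambda_i^2\lambda_j^2)\,\widetilde Q_{ij}^2.
\]
The eigenbasis can be taken Haar-distributed and independent of the eigenvalues. The traceless part of $\widetilde Q$ then has squared norm $n\mathfrak v$ and is isotropic in a space of dimension $(n-1)(n+2)/2$. Thus $\E\widetilde Q_{ij}^2=n\mathfrak v/((n-1)(n+2))$ for $i\ne j$, and
\[
\E_\Si\Tr\cC'\bR=\frac{n\mathfrak v}{(n-1)(n+2)}\,\E_\Si\big(\Tr A\,\Tr A^3-(\Tr A^2)^2\big).
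\]
With $q:=n/T$, the first three Marchenko--Pastur moments are $1$, $1+q$ and $1+3q+q^2$. So the last expression is $n\mathfrak v(q+o(1))$, uniformly for $q\in[1/\mathfrak M,\mathfrak M]$. We conclude by \eqref{eq:gain}. \qed

\subsection{Proof of Proposition \ref{prop:imposs}}
Fix a diagonal matrix $D$ with distinct entries in $[1,2]$. For $0<A\le10I_n$, let $\Si_A$ be the covariance matrix of $(X,DX)$ with $X\sim\cN(0,A)$. Then $\|\Si_A\|\op\le50$. Let $\pi^A$ be the law of $O\Si_AO'$, with $O=(U,V)$ Haar-distributed on $O(n)\times O(p)$. Under this prior,
\[
Y=VDU'X,\qquad\cA=UAU',\qquad\cC=\cA\,UDV'.
\]

\emph{Upper bound.} The sample determines $UDV'$ almost surely, hence the columns of $U$ up to signs. So $\cA$ belongs to a known list of at most $2^n$ matrices, which depends only on $U$ and $A$. Let $\widetilde\cA$ be the element of this list closest to $\bC_{XX}$. Then
\[
\|\widetilde\cA-\cA\|\Fr\le2\max_M|\Tr M(\bC_{XX}-\cA)|,
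\]
where $M$ ranges over the differences between $\cA$ and the other elements of the list, normalized so that $\|M\|\Fr=1$. Given $U$, each trace is an average of $n$ independent centered variables with bounded subexponential norm. By Bernstein's inequality \cite[Sec. 2.8]{Ver}, the maximum exceeds $y$ with probability at most $2^{n+1}e^{-cn\min(y,y^2)}$. Its second moment is thus bounded, and the estimator $\widetilde\cA\,UDV'$ shows that $\RB(\pi^A)\le C$.

\emph{Lower bound.} Let $A^{-1}$ be the sample covariance matrix of $3n$ standard Gaussian vectors in $\R^n$, conditioned on $\|A\|\op\le10$. This event has probability tending to one, since $(1-1/\sqrt3)^2>1/10$. The law of $A$ is $(2n-1)$-log-concave. The matrix $\E A$ is scalar and the spectrum of $A$ has a nondegenerate limit, so $\E\|A-\E A\|\Fr^2\ge cn$.

Given $(U,V)$, the sample is equivalent to $n$ observations of $\cN(0,A)$, and
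\[
\|F-\cC\|\Fr\ge\|U'FVD^{-1}-A\|\Fr.
\]
Apply \eqref{eq:mmse} in dimension $n$ to each entry of $A$, with $r\ge1/2$. It shows that the average of $R(F,\pi^A)$ over $A$ is at least $cn/2$. So $R(F,\pi^A)\ge cn/2$ for some $A$. \qed

\section{Appendix}

\subsection{Invariant polynomials}\label{sec:inv}
The first fundamental theorem for the orthogonal group \cite[Ch. II]{Weyl} states that the invariant polynomials of a family of tensors are the linear combinations of their complete contractions. In particular, a polynomial of degree at most $2l$ in $\bZ$ that is invariant under right multiplication by $O(T)$ belongs to $\cP_l$. The following consequence is classical; its version for a single matrix is used in \cite{Sem}.

\begin{lem}\label{lem:inv}
Let $F$ be an estimator with entries in $\cP_K$. If $F$ is equivariant, then its value always lies in the span of the words of length at most $K$. If $F$ is $SO(n)\times SO(p)$-equivariant and $2K+1<n$, then $F$ is equivariant.
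\end{lem}

\begin{proof}
Averaging over the group, we can represent $F$ by a polynomial map that has the same equivariance on all symmetric matrices $S$. Then $\xi'F(S)\zeta$ is an invariant polynomial in $(\xi,\zeta,S)$, linear in $\xi\in\R^n$ and in $\zeta\in\R^p$. A complete contraction of $\xi$, $\zeta$ and at most $K$ blocks of $S$ consists of one path from $\xi$ to $\zeta$, which gives a word, and of cycles, which give traces. This proves the first claim.

For the second one, changing the signs of any two coordinates of $\R^n$ preserves $\xi'F(S)\zeta$. So, in each monomial, all the indices of $\R^n$ occur with the same parity. At most $2K+1<n$ of them occur, so this parity is even. The polynomial is then invariant under a reflection of $\R^n$. The same argument applies to $\R^p$.
\end{proof}

\subsection{Moment bounds for Gaussian vectors}
Let $f$ be a vector whose entries are polynomials of degree at most $d$ in a Gaussian vector, and let $|f|$ be its Euclidean norm. Hypercontractivity \cite[Ch. 5]{Jan} and Minkowski's inequality give, for $q\ge2$,
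\begin{equation}\label{eq:hyper}
\big\||f|\big\|_{L^q}\le(q-1)^{d/2}\big\||f|\big\|_{L^2}.
\end{equation}
Integrating the tail bound of \cite[Th. 4.6.1]{Ver} gives, for $q\ge1$,
\begin{equation}\label{eq:opnorm}
\big(\E_\Si\|\bS-\Si\|\op^q\big)^{1/q}\le C\|\Si\|\op\Big(\sqrt{\frac{m+q}T}+\frac{m+q}T\Big).
\end{equation}

\subsection{Bochner formula for matrix weights}
On the whole Euclidean space, the following computation is the one of \cite[Sec. 3]{CE}. We give the proof in the two settings that we use.

Let $\mathcal M$ be either a compact connected Riemannian manifold without boundary, or a Euclidean convex body with smooth boundary. Let $\mathrm d\pi=e^{-\Phi}\mathrm d\mathrm{vol}$ with $\Phi$ smooth. Let $\cP$ be a finite-dimensional space with a scalar product $\ip\cdot\cdot_\chi$ that depends smoothly on the point of $\mathcal M$. Define the $\operatorname{End}(\cP)$-valued one-form $\Gamma$ by $\pa_\mu\ip fg_\chi=\ip{\Gamma_\mu f}g_\chi$ for fixed $f,g\in\cP$. The indices $\mu,\rho$ refer to an orthonormal frame.

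\begin{propo}\label{prop:bochner}
Let $u:\mathcal M\to\cP$ be smooth, with $\int\ip uf_\chi\ud\pi=0$ for all $f\in\cP$. There is a smooth $v:\mathcal M\to\cP$ whose derivatives $v_\mu:=\pa_\mu v$ satisfy
\begin{align*}
\int\|u\|_\chi^2\ud\pi&=\int\sum_\mu\ip{\pa_\mu u}{v_\mu}_\chi\ud\pi\\
&\ge\int\sum_{\mu,\rho}\Big((\Ric+\nabla^2\Phi)_{\mu\rho}\ip{v_\mu}{v_\rho}_\chi-\ip{(\nabla_\rho\Gamma_\mu)v_\mu}{v_\rho}_\chi\Big)\ud\pi.
\end{align*}
\end{propo}

\begin{proof}
By the Lax--Milgram theorem on $H^1$ modulo constants, there is $v$ such that
\[
\int\sum_\mu\ip{v_\mu}{\pa_\mu\psi}_\chi\ud\pi=\int\ip u\psi_\chi\ud\pi\qquad\text{for all }\psi\in H^1.
\]
Taking $\psi=u$ gives the equality. Set $D_\mu:=\nabla_\mu+\Gamma_\mu-\pa_\mu\Phi$. Then $u=-\sum_\mu D_\mu v_\mu$, and $\sum_\mu N_\mu v_\mu=0$ on the boundary, where $N$ is the outer unit normal. The principal part of this system is the scalar Laplacian, so $v$ is smooth by elliptic regularity. Differentiating the equation gives
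\[
\pa_\rho u=-\sum_\mu D_\mu\nabla^2_{\mu\rho}v+\sum_\mu(\Ric+\nabla^2\Phi)_{\mu\rho}v_\mu-\sum_\mu(\nabla_\rho\Gamma_\mu)v_\mu.
\]
We take the scalar product with $v_\rho$, sum over $\rho$ and integrate. After an integration by parts, the first term contributes
\[
\int\sum_{\mu,\rho}\|\nabla^2_{\mu\rho}v\|_\chi^2\ud\pi-\int_{\pa\mathcal M}\sum_{\mu,\rho}N_\mu\ip{\nabla^2_{\mu\rho}v}{v_\rho}_\chi\,e^{-\Phi}.
\]
On the boundary, the gradient of each component of $v$ is tangent. We may therefore differentiate $\sum_\mu N_\mu v_\mu=0$ along these gradients, which gives
\[
-\sum_{\mu,\rho}N_\mu\ip{\nabla^2_{\mu\rho}v}{v_\rho}_\chi=\sum_{\mu,\rho}(\pa_\rho N_\mu)\ip{v_\mu}{v_\rho}_\chi.
\]
This is nonnegative by convexity. So the first term contributes a nonnegative amount, and the inequality follows.
\end{proof}

\end{document}
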